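# Two-loop theory of the transition to superdiffusion in two-dimensional systems with $1/r^2$ hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional disordered system with time-reversal symmetry and hopping $V(r)\propto r^{-2}$ is predicted to have a superdiffusive phase and a critical, diffusive phase. The two published scaling equations for this problem disagree in the term that governs the transition. We derive the complete two-loop equation for an arbitrary angular dependence of the hopping. It includes a contribution from closed loops of long hops, which explains the disagreement. For parallel dipoles we obtain the two-loop coefficient in closed form. At the transition it is $0.415$ instead of the previously reported $1$. All universal properties depend on a single angle, so the phase boundary is a circular arc. We show that the transition is continuous for every single-orbital $r^{-2}$ hopping with zero angular mean. We also derive an exact relation between the conductance and the displacement of the center of mass, valid at any disorder strength.

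## I. Introduction

Coherent backscattering reduces the conductance of a two-dimensional system as its size $L$ grows [1,2]. Let $g$ be the conductance in units of $e^2/(2\pi^2\hbar)$. For short-range hopping and time-reversal symmetry, $dg/d\ln L=-1+O(g^{-3})$ [3,4], and all states are localized. A proof of pure point spectrum for the nearest-neighbor model was announced recently [5].

Hopping that decays as $r^{-d}$ in $d$ dimensions prevents localization [6,7]. For $d=2$ it adds a term $A\ln L$ to the classical conductance, and the scaling equation becomes

$$
\frac{dg}{d\ln L}=A-1+\frac{\zeta A}{g}+O(g^{-2}). \tag{1}
$$

For $A>1$ the conductance diverges, giving a superdiffusive *fast* phase. For $A<1$ it stays finite, giving a *slow* phase. The leading term vanishes at $A=1$, so the transition is controlled by $\zeta$. Its sign decides whether the transition is continuous, and its value fixes the conductance and fractal dimensions nearby.

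Aleiner, Altshuler and Efetov (AAE) [8] introduced Eq. (1) for isotropic dipoles. They reported $\zeta=1/2$, leaving the details of the calculation to a later publication. Their model always has $A<1$. Deng, Khaymovich and Burin (DKB) [9] found that parallel dipoles reach $A>1$ and located the transition; in their notation $A=c_*/c_{loc}$. They obtained $\zeta=1$ by adapting the renormalization procedure for independent random hopping amplitudes [7]. As AAE pointed out, dipolar hopping also produces closed loops of long hops, which average to zero for independent amplitudes. To our knowledge, these loops have not been evaluated for any time-reversal symmetric model with a fast phase.

Here we calculate $\zeta$ for arbitrary angular dependence, Eq. (16). The result reproduces the AAE value at $A=1$, and it reduces to the DKB value when the loops are omitted. For the DKB model at its transition,

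$$
\zeta_c=\frac{1+\ln\Phi}{\Phi}-\frac12=0.4154\ldots,\qquad \Phi=\frac{1+\sqrt5}{2}. \tag{2}
$$

Section II defines the model, and Sec. III reduces its dependence on energy and disorder to one parameter. Section IV derives the scaling equation. Section V treats fractal dimensions and transport.

As in Refs. [8,9], the scaling equation comes from the sigma model at $g\gg1$. Applying it to the lattice model assumes that the flow near $A=1$ reaches this regime, and it is not a mathematical proof that the fast phase exists. Equations (25) and (26), and the inequality of Appendix B, do not rely on the sigma model.

## II. Model

We study the Hamiltonian of Ref. [9] on the square lattice,

$$
H=\sum_{i\ne j}V(\mathbf r_i-\mathbf r_j)c_i^\dagger c_j+\sum_i\epsilon_i c_i^\dagger c_i,\qquad V(\mathbf r)=V_0\frac{x^2-y^2}{r^4}. \tag{3}
$$

The energies $\epsilon_i$ are independent Lorentzian variables of width $W$. At small momentum with polar angle $\theta$,

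$$
V(\mathbf p)=-b\cos2\theta+O(p^2),\qquad b=\pi V_0>0.
$$

The general formulas below apply to any smooth $\pi$-periodic function of $\theta$, which may be a real symmetric matrix in orbital space.

Let $G=(H-E-i\eta)^{-1}$. Its disorder average is known exactly [10]. As $\eta\to0$ it equals $[V(\mathbf p)-z]^{-1}$, where $z=E+iW$. We use the unitary combination

$$
S(\mathbf p)=\frac{V(\mathbf p)-z^*}{V(\mathbf p)-z}=1+2iW\,\overline G(\mathbf p). \tag{4}
$$

For one orbital we write $S=e^{i\varphi}$.

Transport is described by the kernel $\Pi$, defined by

$$
\sum_{\mathbf r}\overline{|G_{0\mathbf r}|^2}\,e^{i\mathbf{qr}}=\frac{4\pi^2\nu^2}{\Pi(\mathbf q)+\mu},\qquad \mu=4\pi\nu\eta, \tag{5}
$$

where $\nu$ is the density of states. For ordinary diffusion, $\pi\Pi=gq^2$. Below, $\int_p=\int d^2p/(2\pi)^2$, angular brackets denote an average over directions, and $|M|^2=\operatorname{tr}M^\dagger M$.

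## III. Classical conductance

Without interference corrections the kernel is

$$
\Pi_0(\mathbf q)=\frac12\int_p|S(\mathbf p+\mathbf q)-S(\mathbf p)|^2. \tag{6}
$$

Since $\nabla\varphi=-2\operatorname{Im}\overline G\,\nabla V$, expansion in $\mathbf q$ gives the Drude formula. Near $p=0$ the function $S$ depends only on $\theta$. Therefore

$$
\pi\Pi_0=A_{ab}q_aq_b\ln\frac1q+O(q^2),\qquad A_{ab}=\frac14\big\langle|S'(\theta)|^2\,\hat t_a\hat t_b\big\rangle,
$$

with $\hat{\mathbf t}=(-\sin\theta,\cos\theta)$.

An area-preserving change of coordinates makes this tensor isotropic, $A_{ab}=A\delta_{ab}$. We use these coordinates from now on. Let $S_m$ and $X_m$ be the angular Fourier coefficients of $S$ and of $X=-iS'S^\dagger$. Then

$$
A=\frac18\sum_m m^2|S_m|^2=\frac18\sum_m|X_m|^2. \tag{7}
$$

For parallel dipoles, at small $p$,

$$
V-z=-\frac{(z+b)p_x^2+(z-b)p_y^2}{p^2}.
$$

The factor $p^2$ cancels in Eq. (4). Rescaling $p_x$ by $|(z+b)/(z-b)|^{1/4}$, and $p_y$ by its inverse, equalizes the moduli of the two coefficients. Up to a constant phase this gives

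$$
S(\theta)=\frac{1+i\tan(\chi/2)\cos2\theta}{1-i\tan(\chi/2)\cos2\theta},\qquad \chi=\arg\frac{z-b}{z+b}. \tag{8}
$$

Thus every energy is equivalent to the band center at some other disorder strength. The only parameter is $\chi$, the angle subtended by the segment $[-b,b]$ at the point $E+iW$.

Put $u=\cos(\chi/2)$ and $\tau=\tan(\chi/4)$. The denominator in Eq. (8) is proportional to $(1-i\tau e^{2i\theta})(1-i\tau e^{-2i\theta})$. Expanding its inverse and its logarithm gives, for $j\geq1$,

$$
|S_{\pm2j}|=2u\tau^j,\qquad |X_{\pm2j}|=\begin{cases}4\tau^j,&j\text{ odd},\\0,&j\text{ even}.\end{cases} \tag{9}
$$

Either sum in Eq. (7) now yields $A=(1-u^2)/u$.

## IV. Renormalization group equation

The running conductance is defined by separating off the hops longer than the diffusion length $L$. For $qL\ll1$,

$$
\pi\langle\Pi(\mathbf q)\rangle=q^2\Big[g(L)+A\ln\frac1{qL}\Big],\qquad L^2=\frac{g(L)}{\pi\mu}=\frac{g(L)\,t}{2\pi^2\nu}, \tag{10}
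$$

where $t=1/(2\eta)$.

### A. Effective action

We start from the effective theory of AAE, written with replicas. The small-momentum modes are kept as fields $\psi$. All other modes produce the usual local action for $Q\in O(n,n)/[O(n)\times O(n)]$, with $n\to0$.

At small momentum $V$ is homogeneous of degree zero, so $\psi$ has scaling dimension one. The only marginal invariant couplings are $\bar\psi\psi$, $\bar\psi Q\psi$ and the two-gradient terms for $Q$.

Fluctuations of $Q$ do not change the retarded propagator of $\psi$, because every such contribution contains a closed loop of advanced replica indices. The first two couplings are therefore fixed by the exact $\overline G$, and $S(\theta)$ does not flow. Integrating over $\psi$ gives $\frac12\operatorname{Tr}\ln(V-E-iWQ)$.

Write $Q=T\Lambda T^{-1}$, where $\Lambda=\operatorname{diag}(1,-1)$ and $T=\begin{pmatrix}1&Z\\Z^T&1\end{pmatrix}$, with $Z(\mathbf r)$ a real $n\times n$ matrix. Then

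$$
(V-E-iWQ)\,T=\begin{pmatrix}V-z&0\\0&V-z^*\end{pmatrix}\begin{pmatrix}1&SZ\\S^\dagger Z^T&1\end{pmatrix}.
$$

Including the frequency term, the action is

$$
F=\frac12\operatorname{Tr}\ln(1-Z^TSZS^\dagger)-\frac12\operatorname{Tr}\ln(1-Z^TZ)+\frac\mu2\sum_{\mathbf r}\operatorname{tr}\frac{Z^TZ}{1-Z^TZ}. \tag{11}
$$

This form is familiar from the color-flavor transformation [11]. We include the local action by appending to $S$ a large number of channels that are smooth in $\mathbf p$. This regularizes the theory without breaking its symmetry.

Local vertices are of order $g$, and nonlocal vertices are of order one. A graph with $\ell$ loops and $v$ nonlocal vertices thus contributes to the conductance at order $g^{1-\ell-v}$. At order $1/g$ there are only two classes:

- purely local two-loop graphs, whose contribution to the beta function vanishes [3,4];
- one-loop graphs with one nonlocal vertex.

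The one-loop correction of the full action (11) therefore determines $\zeta$ completely.

### B. Quantum correction

The Gaussian contraction is $Z_{ab}(\mathbf r)Z_{cd}(0)\to\delta_{ac}\delta_{bd}\mathcal D(\mathbf r)$, with $\mathcal D(\mathbf k)=1/[\Pi_0(\mathbf k)+\mu]$. The quartic part of the action is

$$
-\frac14\operatorname{Tr}\big[(Z^TSZS^\dagger)^2-(Z^TZ)^2\big]+\frac\mu2\sum_{\mathbf r}\operatorname{tr}(Z^TZ)^2.
$$

Contractions of neighboring fields are proportional to $n$ and vanish. The two contractions of opposite fields are equal, because $S$ is a symmetric operator.

Let $N_{\mathbf r}$ be the Fourier transform in $\mathbf p$ of $S(\mathbf p+\mathbf q)S^\dagger(\mathbf p)-1$. The surviving contractions add

$$
\sum_{\mathbf r}[\mathcal D(0)-\mathcal D(\mathbf r)]\,|N_{\mathbf r}|^2+2\mu\mathcal D(0)
$$

to the inverse propagator of $Z$, where $\mathcal D(0)$ is taken at coincident points. By Eq. (6), $\sum_{\mathbf r}|N_{\mathbf r}|^2=2\Pi_0$. The terms containing $\mathcal D(0)$ therefore multiply $\Pi_0+\mu$ by $1+2\mathcal D(0)$.

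The correlator (5) is that of the off-diagonal block of $Q$, namely $-2(Z+ZZ^TZ+\cdots)$. Contracting the cubic term multiplies each external field by $1+\mathcal D(0)$, which cancels the factor just found. We obtain

$$
\Pi(\mathbf q)=\Pi_0(\mathbf q)-\sum_{\mathbf r}\mathcal D(\mathbf r)|N_{\mathbf r}|^2. \tag{12}
$$

As $q\to0$, $N(\mathbf p)\to i\mathbf q\cdot\mathbf X(\mathbf p)$, where $\mathbf X=-i(\nabla S)S^\dagger$. The limit can be taken inside the integrals because the $1/p$ singularity of $\mathbf X$ is integrable. Write $\pi\Pi_0(\mathbf k)=k^2g_0(\mathbf k)$. Then

$$
\delta g=-\int\frac{d^2k}{2\pi}\frac{K(\mathbf k)}{k^2g_0(\mathbf k)+\pi\mu},\qquad K(\mathbf k)=\frac\pi4\int_p\operatorname{tr}\mathbf X(\mathbf p)\cdot\mathbf X(\mathbf p+\mathbf k). \tag{13}
$$

For short-range hopping $K=g_0$ at small $k$, and Eq. (13) gives the standard result $\delta g=-\ln L$.

Anisotropy of the local conductance is irrelevant. Before averaging over $\mathbf q$, Eq. (12) gives $dg_{ab}/d\ln L=A\delta_{ab}-g_{ab}/\sqrt{\det g}$ to leading order. For eigenvalues $ge^{\pm\delta}$, this implies $d\delta/d\ln L=-(A/g)\sinh\delta$, so $\delta\to0$.

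### C. The two-loop coefficient

For long-range hopping, $K$ and $g_0$ both grow as $A\ln(1/k)$. We need their finite difference. Differentiating Eq. (6) gives

$$
\frac14\nabla_k^2(k^2g_0)=\frac\pi4\operatorname{Re}\int_p\operatorname{tr}\nabla S^\dagger(\mathbf p)\cdot\nabla S(\mathbf p+\mathbf k).
$$

This expression and $K$ are autocorrelations of two vector fields with the same modulus but different angular harmonics. Appendix A shows that, as $k\to0$,

$$
\begin{aligned}
\langle K\rangle&=J(k)-\frac18\sum_m\lambda_m|X_m|^2,\\
\frac14\nabla_k^2\big(k^2\langle g_0\rangle\big)&=J(k)-\frac18\sum_m\lambda_m m^2|S_m|^2.
\end{aligned} \tag{14}
$$

The common term is $J(k)=\frac\pi4\int_{|\mathbf p|>k}|\mathbf X|^2=\text{const}+A\ln(1/k)$. The coefficients are

$$
\lambda_0=0,\qquad \lambda_{\pm2j}=H_j-\frac1{2j},\qquad H_j=1+\frac12+\dots+\frac1j. \tag{15}
$$

Since $\frac14\nabla^2[k^2\ln(1/k)]=\ln(1/k)-1$, the function $\langle g_0\rangle$ exceeds the second line of Eq. (14) by $A$. Also, $\langle K/g_0\rangle=1-\langle g_0-K\rangle/g+O(g^{-2})$. The integral (13) is cut off at $k\sim1/L$. Combining it with Eq. (10) gives our main result:

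$$
\boxed{\ \frac{dg}{d\ln L}=A-1+\frac{A-B}{g}+O(g^{-2}),\qquad B=\frac18\sum_m\lambda_m\big(m^2|S_m|^2-|X_m|^2\big).\ } \tag{16}
$$

Thus $\zeta=1-B/A$.

For one orbital, $\mathbf X=\nabla\varphi$. With $\Delta=\varphi(\mathbf p+\mathbf k)-\varphi(\mathbf p)$, we have $K=\frac\pi8\nabla_k^2\int_p\Delta^2$. Subtracting the two lines of Eq. (14) then gives

$$
B=\lim_{k\to0}\frac{\pi}{k^2}\Big\langle\int_p\Big(\frac{\Delta^2}{2}-1+\cos\Delta\Big)\Big\rangle\geq0. \tag{17}
$$

The expansion of $B$ starts at fourth order in the hopping, as expected for closed loops of long hops.

The two earlier results can now be compared.

*The DKB equation.* Its numerator in place of $K$ is $\frac14\nabla_k^2(k^2g_0)$. This is correct for an action bilinear in $Q$, and amounts to setting $B=0$.

*The AAE model.* For isotropic dipoles, up to a phase,

$$
S=\cos\beta+i\sin\beta\,(\sigma_z\cos2\theta+\sigma_x\sin2\theta),
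$$

where $2\beta$ is the difference between the longitudinal and transverse phases. Equation (7) gives $A=\sin^2\beta$. All the weight of $S'$ lies at $m=\pm2$, whereas $X$ has a constant part with $|X_0|^2=8A^2$. Hence $B=A^2/2$ and $\zeta=1-A/2$. At $A=1$ this is the AAE value $1/2$. Away from $A=1$ the two coefficients differ by a term proportional to $A-1$, which does not affect the leading critical behavior.

### D. Parallel dipoles

Inserting Eq. (9) into Eq. (16) and summing the series (Appendix A) gives

$$
A=\frac{1-u^2}{u},\qquad \zeta=u-\frac12-\frac{u^2\ln u}{1-u^2},\qquad u=\cos\frac\chi2. \tag{18}
$$

The coefficient $\zeta$ tends to $1$ at strong disorder and to $-1/2$ at weak disorder for $|E|<b$.

The transition $A=1$ occurs at $u=1/\Phi$, which gives Eq. (2). Curves of constant $\chi$ are circular arcs through $E=\pm b$. The fast phase occupies the region

$$
E^2+W^2+\Phi^{-3/2}\,bW<b^2. \tag{19}
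$$

This solves the DKB criterion explicitly. For $V_0=1$ it gives their values $W_c=2.47$ at $E=0$ and $E_c=2.7$ at $W=1$.

The nonlocal action depends only on $\chi$. To all orders in $1/g$, universal bulk properties are therefore constant along each arc, and in particular along the whole phase boundary. For other disorder distributions, $z$ is replaced by $E$ minus the self-energy at $p=0$, as in Ref. [9].

At large $L$, Eq. (16) gives

$$
g\simeq\begin{cases}\zeta_c/(1-A),&0<1-A\ll1,\\[2pt] \sqrt{2\zeta_c\ln L},&A=1,\\[2pt] (A-1)\ln L+\dfrac{\zeta A}{A-1}\ln\ln L,&A>1.\end{cases} \tag{20}
$$

Near the transition, the slow-phase conductance is smaller than the DKB prediction by a factor of $2.41$.

### E. Other hopping amplitudes

Since $B\geq0$, the loops could in principle reverse the sign of $\zeta$. The large-$g$ fixed point would then be unstable, and the transition discontinuous. Appendix B excludes this for every real single-orbital hopping $f(\theta)/r^2$ with smooth $f$ of zero mean. It proves that

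$$
\zeta\geq\frac32-\gamma_E-\frac12\ln\Big(1+\frac{\sqrt{10}\,\pi^2}{6}A\Big), \tag{21}
$$

where $\gamma_E$ is Euler's constant. At $A=1$ the right side is $0.0104>0$. The transition is thus continuous throughout this class, which includes elastic kernels such as $\cos4\theta/r^2$.

DKB also suggested studying RKKY hopping, $V(r)\simeq V_0\sin(k_0r)/r^2$. For $k_0\ll1$ its Fourier transform is continuous, with a square-root singularity on the circle $p=k_0$. Let $V_c$ be its value there. Linearizing Eq. (4) in the singular part gives

$$
|S_{\mathbf r}|\simeq\frac{2W|V(r)|}{|V_c-z|^2}.
$$

The sum $\frac\pi4\sum_{\mathbf r}r^2|S_{\mathbf r}|^2$ then yields $A=\pi^2V_0^2W^2/|V_c-z|^4$. The fast phase is the disk

$$
(E-V_c)^2+W^2<\pi|V_0|W.
$$

Here $\Delta\sim k^{1/2}$ on a strip of width $k$, so $\int_p\Delta^4=O(k^3)$ and $B=0$. The value $\zeta=1$ therefore does apply to RKKY hopping.

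## V. Eigenstates and transport

### A. Fractal dimension

The moments $I_\alpha=\overline{\sum_i|\psi_i|^{2\alpha}}$ of normalized eigenstates obey [4,12]

$$
\frac{d\ln I_\alpha}{d\ln L}=-2(\alpha-1)+\frac{\alpha(\alpha-1)}{g}+O(g^{-2}).
$$

By the counting of Sec. IV A, nonlocal vertices enter only the last term. For parallel dipoles on the slow side, $I_\alpha\propto L^{-(\alpha-1)D_\alpha}$ with

$$
D_\alpha=2-\frac{\alpha(1-A)}{\zeta_c}+O\big((1-A)^2\big). \tag{22}
$$

At $E=0$ this gives $D_1\simeq2-3.33\,(W/W_c-1)$, with no adjustable parameter.

At the transition, and in the fast phase,

$$
\ln\big[L^{2(\alpha-1)}I_\alpha\big]\simeq\alpha(\alpha-1)\times\begin{cases}\sqrt{2\ln L/\zeta_c},&A=1,\\ (\ln\ln L)/(A-1),&A>1.\end{cases} \tag{23}
$$

The fast-phase states have dimension two, but they occupy a fraction of the sample that vanishes as a power of $\ln L$. They are therefore ergodic only up to logarithms. Such behavior is known for independent random hopping [13].

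DKB fitted their data with $\zeta=1$ and the modified relation $D_1=2-1.3/g$. We do not claim that Eq. (2) explains this fit. At their sizes, $L\leq251$, the critical solution (20) gives only $g\approx2$, where higher orders matter. The asymptotic slope (22) remains to be tested numerically.

### B. Transport

Equations (10) and (20) give $L^2\simeq(A-1)\,t\ln t/(4\pi^2\nu)$ in the fast phase. At the transition they give $L^2\simeq t\sqrt{\zeta_c\ln t}/(2\pi^2\nu)$.

Deep in the slow phase the expansion in $1/g$ fails, but the Hamiltonian (3) obeys an exact relation. We derive it by gradually exchanging damping for disorder. Related interpolations appear in Refs. [14,15]. Gao [16] obtained an analog of Eq. (25), with error terms, for short-range hopping and uniform disorder.

Take disorder width $W-\eta$, with $0<\eta\leq W$, so that $\overline G$ and $\nu$ do not depend on $\eta$. Define

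$$
a_j=\operatorname{Im}G_{jj},\qquad \rho(\mathbf r)=\frac{\eta|G_{0\mathbf r}|^2}{a_0},\qquad \mathbf R=\sum_{\mathbf r}\mathbf r\,\rho(\mathbf r).
$$

The identity $\eta GG^\dagger=\operatorname{Im}G$ shows that $\sum_{\mathbf r}\rho=1$. Thus $\rho$ is the intensity profile of a monochromatic point source with absorption time $t$, and $\mathbf R$ is its center of mass. We write $\langle Y\rangle_\nu=\overline{a_0Y}/(\pi\nu)$ for the disorder average weighted by the local density of states.

Lowering $\eta$ by $d\eta$ shifts each $\epsilon_j$ by an amount $\xi$ with probability $d\eta\,d\xi/(\pi\xi^2)$. Such a shift changes $G_{0\mathbf r}$ by $-\kappa_jG_{0j}G_{j\mathbf r}$, where $\kappa_j=\xi/(1+\xi G_{jj})$.

By Lloyd's formula, terms linear in this change cancel the change of damping on average. The quadratic term contains $\int|\kappa_j|^2d\xi/(\pi\xi^2)=1/a_j$. Hence

$$
-\partial_\eta\overline{|G_{0\mathbf r}|^2}=\sum_j\overline{|G_{0j}|^2|G_{j\mathbf r}|^2/a_j}. \tag{24}
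$$

Using $G=G^T$ and translation invariance, the Fourier transform of Eq. (24) is

$$
-\partial_\eta\big(\langle\hat\rho\rangle_\nu/\eta\big)=\langle|\hat\rho|^2\rangle_\nu/\eta^2.
$$

Set $\widetilde\Pi=\mu\langle1-\hat\rho\rangle_\nu=\mu\Pi/(\mu+\Pi)$. It follows that

$$
\partial_\eta\widetilde\Pi=4\pi\nu\,\big\langle|1-\hat\rho(\mathbf q)|^2\big\rangle_\nu. \tag{25}
$$

At $\eta=W$ there is no disorder, and $\widetilde\Pi$ equals Eq. (6) with the lattice function (4). Appendix C shows that the right side of Eq. (25) is $O(q^2)$, without a logarithm, and justifies its expansion. At every fixed $\eta>0$,

$$
\Pi(\mathbf q)=\Pi_0(\mathbf q)-4\pi\nu\int_\eta^W\big\langle(\mathbf q\cdot\mathbf R)^2\big\rangle_\nu\,d\eta'+o(q^2). \tag{26}
$$

This establishes, without perturbation theory, that interference leaves $A$ unchanged.

In the isotropic coordinates, comparison with Eq. (10) gives

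$$
g(L)=\text{const}+A\ln L-\pi^2\nu\int^t\frac{\langle R^2\rangle_\nu}{t'}\,\frac{dt'}{t'}.
$$

Wherever transport is diffusive, $g$ is bounded and $\ln L\simeq\frac12\ln t$. The integral must then cancel $A\ln L$. For $A\geq1$ we use Eq. (20) instead. Averaged over $\ln t$, the two cases give

$$
\frac{\langle R^2\rangle_\nu}{t}\to\frac{\min(A,1)}{2\pi^2\nu}. \tag{27}
$$

In the slow phase this law requires only diffusive scaling, however small the conductance. In the fast phase, $\nu\langle R^2\rangle_\nu/t$ saturates at a universal value. The transition appears as a kink between the two regimes.

## VI. Conclusions

We have derived the two-loop scaling equation for time-reversal symmetric $r^{-2}$ hopping with arbitrary angular dependence. Closed loops of long hops reduce the two-loop coefficient and account for the difference between the earlier equations. For the single-orbital hoppings considered here they cannot change its sign at the transition, which remains continuous.

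For parallel dipoles the problem depends on one angle. The phase boundary is the arc (19), and the constant (2) fixes the critical conductance and fractal dimensions along its entire length. The center-of-mass law (27) extends the theory to the whole diffusive phase and offers a way to locate the transition without fitting a logarithmically growing conductance.

## References

1. E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).
2. L. P. Gor'kov, A. I. Larkin and D. E. Khmel'nitskii, Pis'ma Zh. Eksp. Teor. Fiz. **30**, 248 (1979).
3. F. Wegner, Nucl. Phys. B **316**, 663 (1989).
4. F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).
5. OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).
6. L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).
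7. A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).
8. I. L. Aleiner, B. L. Altshuler and K. B. Efetov, Phys. Rev. Lett. **107**, 076401 (2011); arXiv:1106.2237.
9. X. Deng, I. M. Khaymovich and A. L. Burin, arXiv:2205.14715.
10. P. Lloyd, J. Phys. C **2**, 1717 (1969).
11. M. R. Zirnbauer, J. Phys. A **29**, 7113 (1996).
12. F. Wegner, Z. Phys. B **36**, 209 (1980); V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **52**, 17413 (1995).
13. A. Ossipov, I. Rushkin and E. Cuevas, J. Phys.: Condens. Matter **23**, 415601 (2011).
14. OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint, github.com/openai/math (2026).
15. C. Sabot, arXiv:2611.27863.
16. Y. Gao, arXiv:2612.44282.
17. E. Heinz, Math. Ann. **123**, 415 (1951); T. Kato, Math. Ann. **125**, 208 (1952).

## Appendix A: Angular integrals and sums

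Consider $f_l(\mathbf p)=e^{il\theta}p^{-1-\varepsilon}$ with small $\varepsilon>0$. Its Fourier transform, with measure $d^2p/2\pi$, has modulus $C_lr^{-1+\varepsilon}$, where

$$
C_l=\int_0^\infty J_{|l|}(s)s^{-\varepsilon}ds=2^{-\varepsilon}\frac{\Gamma[(|l|+1-\varepsilon)/2]}{\Gamma[(|l|+1+\varepsilon)/2]}.
$$

Parseval's identity gives

$$
\begin{aligned}
\int\frac{d^2p}{2\pi}f_l^*(\mathbf p)f_l(\mathbf p+\mathbf k)&=C_l^2\,2^{2\varepsilon-1}k^{-2\varepsilon}\frac{\Gamma(\varepsilon)}{\Gamma(1-\varepsilon)}\\
&=\int_k^\infty\frac{dp}{p^{1+2\varepsilon}}-\Psi\Big(\frac{|l|+1}{2}\Big)+\Psi(1)+O(\varepsilon),
\end{aligned}
$$

where $\Psi$ is the digamma function. Terms with different $l$ vanish after averaging over the direction of $\mathbf k$.

Near the origin, both $\mathbf X$ and $\nabla S$ have the form $\hat{\mathbf t}\,Y(\theta)/p$. In circular components, the harmonic $Y_m$ contributes to $l=m\pm1$ with equal weights. Hence

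$$
\lambda_m=\frac12\sum_\pm\Psi\Big(\frac{|m\pm1|+1}{2}\Big)-\Psi(1),
$$

which is Eq. (15). The bounded parts of the fields give contributions continuous at $k=0$, and these are included in $J(k)$. This proves Eq. (14).

For parallel dipoles, put $x=\tau^2$. By Eqs. (7) and (9), $B/A$ is the difference of two normalized averages of $\lambda_{2j}$. The first has weights $j^2x^j$. The second has weights $x^j$ on odd $j$. We use

$$
\sum_{j\geq1}H_jx^j=-\frac{\ln(1-x)}{1-x}.
$$

Applying $(x\partial_x)^2$ gives the first average, and taking the odd part gives the second:

$$
\bar\lambda_S=1-\ln(1-x)+\frac{3x-1}{2(1+x)},\qquad \bar\lambda_X=-\ln(1-x)+\frac{(1-x)^2}{4x}\ln\frac{1+x}{1-x}.
$$

With $u=(1-x)/(1+x)$, the expression $\zeta=1-\bar\lambda_S+\bar\lambda_X$ becomes Eq. (18).

As an independent check, integrate Eq. (17) over the moduli of $\mathbf p$ and $\mathbf p+\mathbf k$. This leaves

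$$
B=\int_0^\pi d\beta\,\frac{\sin\beta+(\pi-\beta)\cos\beta}{4\pi\sin^3\beta}\Big\langle\frac{\Delta^2}{2}-1+\cos\Delta\Big\rangle,
$$

where $\Delta=\varphi(\theta+\beta)-\varphi(\theta)$. For small $\tau$, $\varphi\simeq4\tau\cos2\theta$ and $\langle\Delta^4\rangle/24=64x^2\sin^4\beta$. The integral is $12x^2$, in agreement with $A\simeq4x$ and $\zeta\simeq1-3x$ from Eq. (18).

## Appendix B: Sign of the two-loop coefficient

Use the variable $\omega=2\theta$. In this appendix primes denote $d/d\omega$, and $\|f\|^2=\langle|f|^2\rangle$. Equation (7) gives $\|\varphi'\|^2=2A$. Isotropy of $A_{ab}$ means that the probability measure $d\sigma=\varphi'^2d\omega/(4\pi A)$ satisfies $\int e^{i\omega}d\sigma=0$.

For real $f$ with zero mean, the best constant in $\int f^2d\sigma\leq c_0\|f'\|^2$ is the largest eigenvalue, on $L^2(\sigma)$, of the kernel

$$
h(\omega-\omega')=\sum_{j\ne0}\frac{e^{ij(\omega-\omega')}}{j^2}.
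$$

For $\omega=\pi(1-y)$ with $|y|\leq1$, this kernel equals $\pi^2(3y^2-1)/6$. Therefore

$$
\Big(\frac{3h}{\pi^2}\Big)^2\leq\frac14+\frac34y^2\leq\frac14+\frac34\sin^2\frac{\pi y}{2}=\frac58+\frac38\cos\omega.
$$

The cosine integrates to zero against $d\sigma\,d\sigma$. Bounding the eigenvalue by the Hilbert–Schmidt norm gives $c_0\leq(\pi^2/3)\sqrt{5/8}$. Since $f$ is real,

$$
\|(Sf)'\|^2=\|f'\|^2+\|\varphi'f\|^2\leq M^2\|f'\|^2,\qquad M^2=1+\frac{\sqrt{10}\,\pi^2}{6}A.
$$

Let $\mathcal J$ multiply the $j$th harmonic by $|j|$. We have $\|Sf\|=\|f\|$ and $\|\mathcal JSf\|\leq M\|\mathcal Jf\|$. The Heinz interpolation inequality [17], applied to these real Hilbert spaces, gives

$$
\|\mathcal J^sSf\|\leq M^s\|\mathcal J^sf\|,\qquad 0<s\leq1.
$$

Choose $f=\varphi'$. It has zero mean because $S\neq1$ for bounded $V$, so $\varphi$ does not wind. The function $Sf=-iS'$ also has zero mean.

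Differentiate the inequality at $s=0$. The average of $\ln|j|$ over the harmonics of $S'$ then exceeds its average over those of $\varphi'$ by at most $\ln M$. Finally, $\lambda_{2j}-\ln j$ increases from $1/2$ to $\gamma_E$. Thus $B/A\leq\ln M+\gamma_E-1/2$, which is Eq. (21).

## Appendix C: Absence of a logarithm in Eq. (25)

Constants $C$ below may depend on the lowest value of $\eta$, but not on momentum or volume. Define $w_i(\mathbf p)=\sum_jG_{ij}e^{i\mathbf{pr}_j}$.

Apply the argument leading to Eq. (24) to the analytic function $w_0^2$. Since $|\kappa_j|\leq1/a_j$,

$$
-\partial_\eta\overline{|w_0|^4}\leq\sum_j\overline{\frac{8|w_0|^2|G_{0j}|^2|w_j|^2}{a_j}+\frac{2|G_{0j}|^4|w_j|^4}{a_j^3}}\leq C\,\overline{|w_0|^4/a_0^2}.
$$

The last step uses the Cauchy–Schwarz inequality, translation invariance and $\sum_i|G_{ij}|^2=a_j/\eta\leq\eta^{-2}$.

The ratio $w_0/G_{00}$ does not depend on $\epsilon_0$, and $a_0\geq\eta|G_{00}|^2$. Also, $G_{00}=1/(\epsilon_0-\Sigma)$ with $|\Sigma|\leq|E|+\eta+\|V\|^2/\eta$. By Jensen's inequality, the average of $|G_{00}|^4$ over $\epsilon_0$ is at least $(W+|\Sigma|)^{-4}$. Together these facts give

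$$
\overline{|w_0|^4/a_0^2}\leq\eta^{-2}\,\overline{|w_0/G_{00}|^4}\leq C\,\overline{|w_0|^4}.
$$

At $\eta=W$ we have $|w_0|\leq1/W$. Gronwall's inequality therefore yields $\sup_{\mathbf p}\overline{|w_0|^4/a_0}\leq C$.

The resolvent identity gives $a_0(1-\hat\rho)=\big(G\,[V,e^{i\mathbf{qr}}]\operatorname{Im}G\big)_{00}$. The modulus of this expression is at most

$$
\frac12\int_p|V(\mathbf p+\mathbf q)-V(\mathbf p)|\,|w_0(\mathbf p+\mathbf q)|\,\big(|w_0(\mathbf p)|+|w_0(-\mathbf p)|\big).
$$

The Minkowski and Cauchy–Schwarz inequalities now imply

$$
\big\langle|1-\hat\rho|^2\big\rangle_\nu^{1/2}\leq C\int_p|V(\mathbf p+\mathbf q)-V(\mathbf p)|\leq Cq\int_p|\nabla V|.
$$

The last integral converges because $|\nabla V|=O(1/p)$. The right side of Eq. (25) is therefore $O(q^2)$.

It remains to identify the limit. Since $\widetilde\Pi=O(q^2\ln(1/q))$, the distribution $\rho$ has a finite first moment almost surely. Hence $1-\hat\rho=-i\mathbf q\cdot\mathbf R+o(q)$ in almost every sample.

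Split the commutator at $p=p_0>2q$. The inner part contributes $O(p_0q)$ in root mean square. The outer part is bounded by a constant times $q$ in every sample. Taking $q\to0$ and then $p_0\to0$ justifies exchanging the limit with the disorder average and the integral over $\eta'$. This proves Eq. (26).
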